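\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[english]{babel}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\def\se{\subseteq}
\def\d{\mathrm{d}}
\def\HH{\mathbf{H}}
\def\PP{\mathbf{P}}
\def\RR{\mathbf{R}}
\def\ZZ{\mathbf{Z}}
\def\O{\mathscr{O}}
\def\M{\mathscr{M}}
\def\hh{\mathfrak{h}}
\def\fhi{\varphi}
\def\epsi{\varepsilon}
\def\wt{\widetilde}
\def\bsl{\backslash}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[A short proof of arithmeticity \emph{vs.} non-linearity]{A Short Proof of the\\ Arithmeticity \emph{vs.} Non-Linearity Alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monod showed that an irreducible lattice in a suitable product of locally compact groups is arithmetic as soon as it has an infinite linear image. We give a short proof, superrigidity included. Superrigidity comes from a weak-$*$ limit of measures on a projective space of matrices, with no boundary theory or non-positive curvature. A ring of scalars then does the work of the theorems of Vinberg, Pink and Borel--Tits used in the passage to arithmeticity.
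\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Alternative}
Let $\Gamma$ be an irreducible lattice in a product $G_1\times\cdots\times G_n$ of compactly generated locally compact groups that are simple, or not far from it. Under mild integrability conditions, Monod~\cite{MonodAR} proved that either $\Gamma$ is arithmetic or all its linear images in characteristic $\neq 2,3$ are finite.

His proof follows the plan of Margulis~\cite[IX]{Margulis} and calls on several substantial results: superrigidity for actions on CAT(0) spaces~\cite{MonodCAT0}, Shalom's superrigidity for characters~\cite{Shalom}, Vinberg's theorem on trace fields, Pink's description of compact linear groups~\cite{Pink}, the solution of Hilbert's fifth problem, the Borel--Tits theorem on abstract homomorphisms~\cite{BT}, and reduction theory. We keep the plan and assume none of these results. The classical facts that we do quote are listed in~\ref{sec_facts}.

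\subsection{Two Ideas}
The first idea gives superrigidity (\ref{sec_measures}--\ref{sec_super}). Extend an unbounded representation $\tau$ of $\Gamma$ to a measurable equivariant matrix-valued function $A$ on the product group. There is a sequence $h_m$ in a single factor $G_i$ such that the matrices $A(xh_m)$ degenerate for a definite proportion of the points $x$. The other factors commute with $h_m$, so they change these matrices only by right multiplication, by an amount that is bounded in probability. This does not affect the \emph{image} of a limit matrix. The limiting distribution of the images therefore sees only $G_i$, and this forces $\tau$ to be continuous for the topology of $G_i$.

The second idea is to work with the ring $\O$ of scalars that are integer combinations of the matrices $\tau(\gamma)-1$. Its field of fractions is a field of definition for $\tau$. Each such combination is also the derivative of a word map, which makes sense on the abstract group $G_i$. Iterating word maps identifies both the image of $G_i$ and the valuation attached to it (\ref{sec_open} and~\ref{sec_inj}).

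\subsection{Comments}
(a)~The superrigidity statement in~\ref{sec_super} is known. After~\cite{MonodCAT0}, versions of it were proved by Gelander--Karlsson--Margulis~\cite{GKM} with harmonic maps, by Caprace--Monod~\cite[\S5]{CM}, and by Bader--Furman~\cite{BF20}. The last proof is the closest to ours, and it also covers complete fields that are not local. It rests on the existence of amenable metrically ergodic spaces and on the theory of algebraic representations of ergodic actions. We need neither.

\smallskip

(b)~Caprace--Monod~\cite[\S5]{CM} extended the alternative to all finitely generated lattices, with virtually soluble images in place of finite ones; see~\cite{BFS} for an ad\'elic variant. It is thus no surprise that we shall not use the weak cocompactness assumed in~\cite{MonodAR}. What we offer is the proof.

\smallskip

(c)~Several devices are borrowed. The criterion in~\ref{sec_tight} is a form of Schmidt's theorem on bounded cocycles~\cite{Schmidt}. The lemma of~\ref{sec_measures} is Furstenberg's argument~\cite{Furstenberg}; for its use in extending a representation from a dense subgroup, compare~\cite[Lemma~9]{BF12}. Boundaries on which right multiplication is invisible are familiar from the theory of properly proximal groups~\cite{BIP}. In~\ref{sec_char} we reprove the case we need of~\cite[0.8]{Shalom}, running Shalom's argument with a cocycle of least energy. Central polynomials are used in~\ref{sec_ring} as in the usual proof of Posner's theorem~\cite{Rowen}. Letting the adjoint representation act on congruence quotients, as in~\ref{sec_open}, is also Pink's method~\cite{Pink}; our case is much easier because the group is unbounded.

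\section{Definitions and Statements of Results}

\subsection{}
Throughout, $G=G_1\times\cdots\times G_n$ is a product of $n\geq2$ compactly generated locally compact groups. The terminology is that of~\cite{MonodAR}. A lattice $\Gamma<G$ is \emph{completely irreducible} if it projects densely to every $G_i$ and non-discretely to every proper subproduct. We write $\gamma_i$ for the $i$th coordinate of $\gamma\in\Gamma$.

The lattice is \emph{square-integrable} (or \emph{square-summable}) if it is finitely generated, with word length $\ell$ say, and there is a Borel map $\chi:G\to\Gamma$ with $\chi(\gamma x)=\gamma\chi(x)$ such that
$$\int_{\Gamma\bsl G}\ell\big(\chi(x)^{-1}\chi(xg)\big)^2\,\d x<\infty\qquad\text{for all }g\in G.$$
The condition of~\cite[2.2]{MonodAR} takes this form after the substitution $x\mapsto x^{-1}$.

\subsection{}
For a global field $K$ and a set $S$ of places, $K(S)$ is the ring of elements that are integral at all non-Archimedean places outside $S$. For a semisimple group $\HH$ over a local field $k$, the subgroup $\HH(k)^+$ is generated by the $k$-points of the unipotent radicals of the parabolic $k$-subgroups.

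\subsection{}\label{sec_simple}
Here is the alternative for simple factors.

\begin{thm*}[Monod]
Suppose that every $G_i$ is topologically simple, and let $\Gamma<G$ be a completely irreducible square-integrable lattice. Then one of the following holds.
\begin{itemize}
\item[(i)] There are a global field $K$, a connected absolutely simple adjoint $K$-group $\HH$, a finite set $S$ of places and an isomorphism of topological groups $G\cong\prod_{v\in S}\HH(K_v)^+$ that takes $\Gamma$ to a group commensurable with the diagonal copy of $\HH(K(S))$. The set $S$ contains every Archimedean place at which $\HH$ is isotropic.
\item[(ii)] All linear representations of $\Gamma$ over fields of characteristic $\neq2,3$ have finite image.
\end{itemize}
\end{thm*}

\subsection{}\label{sec_few}
More generally, $G_i$ has \emph{few factors} if the following two properties hold for $G_i$ and for each of its closed normal cocompact subgroups:
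\begin{itemize}
\item[(a)] all non-trivial closed normal subgroups are cocompact;
\item[(b)] all continuous homomorphisms to $\RR$ vanish.
\end{itemize}

\begin{thm*}[Monod]
Suppose that every $G_i$ has few factors, and let $\Gamma<G$ be a completely irreducible square-integrable lattice. Then either \textup{\ref{sec_simple}(ii)} holds, or \textup{\ref{sec_simple}(i)} holds once $\Gamma$ and the $G_i$ are replaced by suitable closed subgroups of finite index.
\end{thm*}

\subsection{}\label{sec_facts}
Besides textbook material, we use the four facts below. Let $\HH$ be a connected absolutely simple adjoint group in characteristic $\neq2,3$ and $\pi:\wt\HH\to\HH$ its simply connected cover. Let $\hh$ and $\wt\hh$ be the Lie algebras, and put $V=\d\pi(\wt\hh)$. The group $\HH$ acts on all of these by conjugation.

\smallskip\noindent
\textbf{(A)}~The module $V$ is absolutely irreducible, and $\HH\to\mathbf{SL}(V)$ is a closed embedding. The modules $\ker\d\pi$ and $\hh/V$ are trivial. There is no non-zero invariant vector in $\hh$ and no non-zero invariant linear form on $\wt\hh$. See~\cite[1.11]{Pink}. (In fact $\wt\hh=V=\hh$, except when $\d\pi$ is a form of $\mathfrak{sl}_N\to\mathfrak{pgl}_N$ and the characteristic divides $N$.)

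\smallskip\noindent
\textbf{(B)}~Let $\HH$ be defined over a local field $k$, with $\HH(k)$ non-compact. Then $\HH(k)^+=\pi(\wt\HH(k))$ is closed and normal in $\HH(k)$, and the quotient is compact, Abelian and of finite exponent. If $k$ is Archimedean, $\HH(k)^+$ is the identity component. See~\cite[6.14]{BT} and~\cite[I.1.5.5, I.2.3.1]{Margulis}. If $k$ is non-Archimedean, the proper open subgroups of $\wt\HH(k)$ are bounded (Tits; see~\cite{Prasad}).

\smallskip\noindent
\textbf{(C)}~A locally compact group with a continuous injective homomorphism to a real Lie group is a Lie group (Cartan; see~\cite[III \S8.2]{Bourbaki}).

\smallskip\noindent
\textbf{(D)}~For each $d$ there is a multilinear polynomial in non-commuting variables, with integer coefficients, whose values on the $d\times d$ matrices over any field are scalar and not all zero (Razmyslov~\cite{Razmyslov}; see~\cite[\S1.4]{Rowen}).

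\section{Proofs}

\subsection{}\label{sec_start}
We prove Theorem~\ref{sec_few} and deduce Theorem~\ref{sec_simple} in~\ref{sec_last}.

By complete irreducibility, no $G_i$ is discrete or compact. By~(a), $G_i$ then has no non-trivial compact normal subgroup, so it is second countable by the Kakutani--Kodaira theorem. It is unimodular because $G$ has a lattice.

Let $\Gamma'\lhd\Gamma$ have finite index, and let $G'_i$ be the closure of its projection to $G_i$. Then $G'_i$ is open, normal and of finite index in $G_i$, so it satisfies~(a) and~(b). Moreover $\Gamma'$ is a finitely generated completely irreducible lattice in $G'=\prod G'_i$.

\subsection{}\label{sec_char}
The next statement is the only one that uses square-integrability.

\begin{prop*}
Every homomorphism $\alpha:\Gamma'\to\RR$ vanishes.
\end{prop*}

\begin{proof}
Extend $\alpha$ to a function on $\Gamma$ with $\alpha(\gamma'\gamma)=\alpha(\gamma')+\alpha(\gamma)$ for $\gamma'\in\Gamma'$. This function is Lipschitz for the word metric, since $\alpha(\gamma s)-\alpha(\gamma)$ depends only on $s$ and $\Gamma'\gamma$. Let $X'=\Gamma'\bsl G'$, and let $G'$ act on functions by right translation. The restriction $\psi_0$ of $\alpha\circ\chi$ to $G'$, and hence every $\psi\in\psi_0+L^2(X')$, satisfies
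$$\psi(\gamma x)=\alpha(\gamma)+\psi(x)\quad(\gamma\in\Gamma'),\qquad b_\psi(g):=g\psi-\psi\in L^2(X')\quad(g\in G').$$
The function $\|b_\psi(\cdot)\|$ is measurable, symmetric and subadditive, hence locally bounded by Steinhaus' lemma. The mean of $b_\psi(g)$ is a measurable, hence continuous, homomorphism $G'\to\RR$. By~(b), $b_\psi$ takes its values in the space $L^2_0$ of functions of mean zero.

Let $\mu_i$ be normalized Haar measure on a symmetric, relatively compact, open generating set $\Omega_i$ of $G'_i$. Put $\Delta_i=\int(1-g)\,\d\mu_i(g)$. This is a positive operator on $L^2_0$ whose kernel consists of the $G'_i$-invariant vectors. The $b_\psi$ form an affine subspace of the Hilbert space $\bigoplus_iL^2(\mu_i;L^2_0)$. Let $(\beta_i)$ be the point of least norm in its closure. Like every $b_\psi$, it satisfies
$$g^{-1}\beta_i(g)=-\beta_i(g^{-1}),\qquad(h-1)\beta_i(g)=(g-1)\beta_j(h)$$
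for almost all $g\in\Omega_i$ and $h\in\Omega_j$, where $j\neq i$. Put $\zeta_i=\int\beta_i\,\d\mu_i$. Minimality and the first identity give, for all $\xi\in L^2(X')$,
$$0=\sum_i\int\langle\beta_i(g),g\xi-\xi\rangle\,\d\mu_i(g)=-2\Big\langle\sum_i\zeta_i,\xi\Big\rangle.$$
Integrating the second identity in $h$ and then in $g$ gives
$$\Delta_j\beta_i(g)=(1-g)\zeta_j,\qquad\Delta_j\zeta_i=\Delta_i\zeta_j.$$
Thus $\sum_i\Delta_i\zeta_j=\Delta_j\sum_i\zeta_i=0$, so $\zeta_j$ is $G'$-invariant, and therefore $\Delta_j\beta_i(g)=0$. So $\beta_i(g)$ is invariant under every $G'_j$ with $j\neq i$. It is then a function on $G'_i$ invariant under the dense projection of $\Gamma'$, hence constant, hence zero.

We can therefore find a sequence $\psi_m$ with $\|b_{\psi_m}(g)\|\to0$ for almost all $g$ in each $\Omega_i$. The elements $g$ with this property form a subgroup, which must be $G'$ by Steinhaus' lemma. Consequently $\psi_m(y)-\psi_m(x)\to0$ locally in measure on $G'\times G'$. Replacing $y$ by $\gamma y$ and subtracting gives $\alpha(\gamma)=0$.
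\end{proof}

\subsection{}
Suppose from now on that $\Gamma$ has an infinite linear image over a field $F$ of characteristic $\neq2,3$. We may take $F$ algebraically closed. Let $\mathbf L$ be the identity component of the Zariski closure of the image.

The group $\mathbf L$ is not soluble. Indeed, an infinite finitely generated soluble group has a term of its derived series that has finite index and maps onto $\ZZ$, and this would contradict~\ref{sec_char}. So $\mathbf L$ has a simple adjoint quotient $\HH$. Replace $\Gamma$ by the preimage $\Gamma'$ of $\mathbf L$, and $G$ by $G'$; only the properties listed in~\ref{sec_start} will be needed. We obtain a homomorphism
$$\tau:\Gamma\to\HH(F)\quad\text{with Zariski-dense image }\Lambda.$$
We regard $\HH$ as a subgroup of $\mathbf{SL}(V)$, put $d=\dim V$, and let $\Gamma$ act on $\HH$-modules through $\tau$.

\subsection{}\label{sec_ring}
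Let $I$ be the augmentation ideal of $\ZZ[\Gamma]$ and $R$ its image in $\End V$. By Burnside's theorem $\Lambda$ spans $\End V$. So does $R$, because its span is a non-zero ideal. Define
$$\O=\{t\in F:\ t\cdot\mathrm{Id}\in R\}.$$
This is a ring, possibly without unit.

The polynomial of~(D) is multilinear, so it is non-zero on some tuple from $R$. Freezing all variables but one gives a linear form $\lambda\neq0$ on $\End V$ with $\lambda(R)\se\O$. The forms $a\mapsto\lambda(bab')$ with $b,b'\in\Lambda$ also map $R$ to $\O$. They span the dual of $\End V$, since their common kernel is a proper ideal. Choose a basis among them, and let $(e_j)$ be the dual basis of $\End V$. Then
\begin{equation}\label{eq_basis}
\Lambda-1\ \se\ R\ \se\ \sum_j\O e_j .
\end{equation}

Let $K$ be the field of fractions of $\O$. By counting dimensions, the $K$-span of $R$ is $\sum_jKe_j$. It is thus a $K$-form of the algebra $\End V$, and it contains $\Lambda$. Being the Zariski closure of $\Lambda$, the group $\HH$ is defined over $K$, and $\Lambda\se\HH(K)$. Now $\wt\HH$, $\hh$ and $V$ inherit $K$-structures, and $\sum_jKe_j$ is the algebra of $K$-endomorphisms of $V$. The field $K$ is finitely generated, as it lies in the field generated by the matrix entries of the generators of $\Gamma$.

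Call \emph{place} an embedding $v$ of $K$ as a dense subfield of a local field $K_v$, up to topological isomorphism. For a global field this is the usual notion. Let $S$ be the set of places for which $\Lambda$ is unbounded in $\HH(K_v)$. When a place is under discussion, $V$, $\hh$ and $\wt\hh$ denote the corresponding vector spaces over $K_v$.

\subsection{}\label{sec_measures}
Until the end of~\ref{sec_super}, we fix $v\in S$ and write $k=K_v$. First we note:
\begin{equation}\label{eq_normal}
\text{\emph{a non-trivial subgroup $C<\HH(k)$ normalized by $\Lambda$ is unbounded.}}
\end{equation}
Indeed, $C$ is Zariski-dense because $\HH$ is simple, so it spans $\End V$. If $C$ were bounded, the conjugation action of $\Lambda$ on $\End V$ would be bounded. So would be $\Lambda$, since it lies in $\mathbf{SL}(V)$.

\begin{lem*}
Let $0<q<d$. Let $\M$ be a $\Lambda$-invariant set of finite positive measures, not all zero, on the Grassmannian of $q$-planes in $V$. If a sequence $g_l\in\HH(k)$ satisfies $\|g_l\nu-\nu\|\to0$ for all $\nu\in\M$, then $g_l\to e$.
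\end{lem*}

\begin{proof}
Embed the Grassmannian in $\PP(\bigwedge^qV)$. Let $W$ be minimal among the $\HH$-invariant subspaces of $\bigwedge^qV$ such that $\PP(W)$ has positive mass for some $\nu\in\M$. Restrict all our measures to $\PP(W)$; the hypotheses persist.

No finite union of proper subspaces of $\PP(W)$ carries all of $\M$. Otherwise, by Noetherianity, there would be a smallest such union, and it would be $\Lambda$-invariant. Each of its maximal subspaces would be invariant under a finite index subgroup of $\Lambda$, hence under $\HH$. One of them has positive mass, contrary to the choice of $W$.

Suppose that $(g_l)$ is unbounded in $\mathbf{PGL}(W)$. Along a subsequence, $g_l|_W$ converges projectively to a singular endomorphism $a\neq0$, and $g_l(\ker a)$ converges to a proper subspace $W'$. For every $z\in\PP(W)$, the distance from $g_lz$ to $\PP(aW)\cup\PP(W')$ tends to zero. This union therefore carries every $\nu=\lim g_l\nu$, which we have just excluded.

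The morphism $\HH\to\mathbf{PGL}(W)$ is non-trivial, because $\PP(W)$ meets the Grassmannian and $V$ is irreducible. It is thus finite, hence proper on $k$-points. So $(g_l)$ is bounded in $\HH(k)$. The same conclusion applies to any sequence in the group $C$ of elements of $\HH(k)$ that fix every $\nu\in\M$. Hence $C$ is bounded, and trivial by~\eqref{eq_normal}. All accumulation points of $(g_l)$ lie in $C$.
\end{proof}

\subsection{}\label{sec_tight}
Choose any Borel map $\chi:G\to\Gamma$ with $\chi(\gamma x)=\gamma\chi(x)$. Normalize Haar measure so that $D=\chi^{-1}(e)$, and thus $X=\Gamma\bsl G$, has measure one. Put
$$A(x)=\tau(\chi(x)),\qquad c(x,g)=A(x)^{-1}A(xg).$$
Then $c(\cdot,g)$ is a function on $X$, and $c(x,gh)=c(x,g)c(xg,h)$. Say that $E\se G$ is \emph{tight} if for every $\epsi>0$ there is a compact set $Q\se\HH(k)$ such that $\{x\in X:c(x,g)\notin Q\}$ has measure at most $\epsi$ for each $g\in E$.

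\begin{lem*}
Some factor $G_i$ is not tight.
\end{lem*}

\begin{proof}
The measure on $X$ is invariant, so a product of two tight sets is tight. Suppose then that $G$ is tight, and take $Q$ for $\epsi=1/2$. Let $B$ be a compact neighbourhood of $e$ in $\HH(k)$. Consider the Hilbert space of $\Gamma$-equivariant maps $G\to L^2(\HH(k))$ whose norm is square-integrable on $X$. The group $G$ acts on it unitarily by right translation. The vectors
$$\xi(x)=1_{A(x)B},\qquad\eta(x)=1_{A(x)QB}$$
satisfy $\langle g\xi,\eta\rangle\geq\operatorname{vol}(B)/2$ for all $g\in G$. Hence the point of least norm in the closed convex hull of $G\xi$ is non-zero and $G$-invariant. It is a constant map, and its value is a non-zero $\Lambda$-invariant function in $L^2(\HH(k))$. This is impossible since $\Lambda$ is unbounded.
\end{proof}

\subsection{}\label{sec_super}
We come to superrigidity. Fix $i$ such that $G_i$ is not tight.

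\begin{prop*}
There is a continuous homomorphism $\sigma_v:G_i\to\HH(k)$ with $\tau(\gamma)=\sigma_v(\gamma_i)$ for all $\gamma\in\Gamma$.
\end{prop*}

\begin{proof}
There are $\epsi>0$ and $h_m\in G_i$ such that $\{x\in D:\|A(xh_m)\|>m\}$ has measure at least $\epsi$ for all $m$. Limits in $m$ are taken along a fixed non-principal ultrafilter. Let $P$ be the compact space $\PP(\End V)$. For $\fhi\in L^1(G)$, let $\mu_\fhi$ be the weak-$*$ limit of the images of $\fhi(x)\,\d x$ under the maps
$$G\to P,\qquad x\mapsto[A(xh_m)].$$

The continuous function $|\det a|/\|a\|^d$ on $P$ equals $\|a\|^{-d}$ when $\det a=1$. So $\mu_{1_D}$ gives mass at least $\epsi$ to the singular matrices. Choose $0<q<d$ such that it gives positive mass to the matrices of rank $q$. Restrict $\mu_\fhi$ to these matrices and push it to the Grassmannian by $[a]\mapsto aV$; call the result $\nu_\fhi$. The map $\fhi\mapsto\nu_\fhi$ is linear, positive and non-zero. Writing $\gamma\fhi$ for the left translate, we have
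$$\|\nu_\fhi\|\leq\|\fhi\|_1,\qquad\nu_{\gamma\fhi}=\tau(\gamma)\nu_\fhi .$$

We claim that $\nu_\fhi$ does not change when $\fhi$ is replaced by $\fhi'(x)=\fhi(xg^{-1})$, where $g\in G_j$ and $j\neq i$. We may assume $\fhi\geq0$. Since $g$ commutes with $h_m$,
$$A(xgh_m)=A(xh_m)\,c(xh_m,g).$$
Consider the images of $\fhi(x)\,\d x$ in $P\times\HH(k)$ under $x\mapsto\big([A(xh_m)],c(xh_m,g)\big)$. The distribution of $c(xh_m,g)$ for $x\in X$ is independent of $m$, and $\fhi(x)\,\d x$ projects to a finite absolutely continuous measure on $X$. Therefore no mass escapes to infinity, and these images converge against bounded continuous functions to a measure $\theta$. Now $\mu_\fhi$ and $\mu_{\fhi'}$ are the images of $\theta$ under $([a],u)\mapsto[a]$ and $([a],u)\mapsto[au]$. The claim follows because $auV=aV$.

For a continuous function $f$ on the Grassmannian, the functional $\fhi\mapsto\nu_\fhi(f)$ is given by an element of $L^\infty(G)$. By the claim, this element depends only on the $i$th coordinate. It is thus also invariant under left translation by the other factors. Hence $\tau(\gamma)\nu_\fhi=\nu_{\gamma_i\fhi}$, and
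$$\|\tau(\gamma)\nu_\fhi-\nu_\fhi\|\leq\|\gamma_i\fhi-\fhi\|_1\longrightarrow0\qquad\text{as }\gamma_i\to e.$$
Apply Lemma~\ref{sec_measures} to $\M=\{\nu_\fhi:\fhi\geq0\}$. We find that $\tau(\gamma)\to e$ whenever $\gamma_i\to e$. So $\tau$ factors through a continuous homomorphism on the dense projection of $\Gamma$ to $G_i$. This extends to $G_i$ because $\HH(k)$ is complete.
\end{proof}

We write $\delta(v)=i$. The map $\sigma_v$ is injective by~(a), since its image is unbounded. As the projection of $\Gamma$ to $G_i$ is non-discrete, $\Lambda$ is non-discrete in $\HH(K_v)$.

\subsection{}\label{sec_dense}
We return to the rings of~\ref{sec_ring}.

\begin{lem*}
Let $v$ be a place that is Archimedean or lies in $S$, and suppose that $\Lambda$ is non-discrete in $\HH(K_v)$. Then $\O$ is dense in $K_v$, and $R$ is dense in $\End V$.
\end{lem*}

\begin{proof}
By~\eqref{eq_basis}, $\O$ has non-zero elements of absolute value $<1$. It also has elements of absolute value $>1$: use~\eqref{eq_basis} if $v\in S$, and integer multiples if $v$ is Archimedean. So, given $0\neq x\in\O$, we can find $0\neq y\in\O$ and integers $0\leq b_1\leq b_2\leq\cdots$ such that the sequence $x^ay^{b_a}$ stays in a compact subset of $K_v^\times$. Dividing terms of a convergent subsequence, we obtain elements $x^ay^b$ with $a\geq1$ and $b\geq0$ arbitrarily close to $1$. For any $x'\in\O$, the quotient $x'/x$ is then a limit of elements $x'x^{a-1}y^b\in\O$. Thus the closure of $\O$ contains $K$, and equals $K_v$. The closure of $R$ is therefore a $K_v$-subspace, and it spans $\End V$.
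\end{proof}

\subsection{}\label{sec_arch}
Let $v$ be Archimedean, with $\Lambda$ non-discrete in $\HH(K_v)$. Let $L$ be a non-discrete locally compact group and $\sigma:L\to\HH(K_v)$ a continuous injective homomorphism whose image contains $\Lambda$. By~(C), $L$ is a Lie group. The image of its Lie algebra is a non-zero real subspace of $\hh=V$ that is invariant under $\Lambda$, hence under $R$. By~\ref{sec_dense} it is all of $\hh$. So $\sigma(L)$ contains the identity component of $\HH(K_v)$.

If $v\in S$, we take $\sigma=\sigma_v$ and find that the image of $\sigma_v$ contains $\HH(K_v)^+$. If $v\notin S$, the infinite bounded group $\Lambda$ is non-discrete, and we take for $L$ its closure. As $\HH(K_v)$ has finitely many components, we conclude:
\begin{equation}\label{eq_compact}
\text{\emph{$\HH(K_v)$ is compact for every Archimedean place $v\notin S$.}}
\end{equation}

\subsection{}\label{sec_open}
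Write each $r\in I$ as a sum $\sum_j\epsi_j\gamma^{(j)}$ with $\epsi_j=\pm1$ and $\gamma^{(j)}\in\Gamma$, and define the word map
$$f_r(u)=\prod_j\gamma^{(j)}u^{\epsi_j}(\gamma^{(j)})^{-1}.$$
It makes sense on $G_i$, on $\HH$ and on $\wt\HH$, and it commutes with $\sigma_v$ and $\pi$. Over a local field, we identify a neighbourhood of $e$ in $\HH$ or $\wt\HH$ with a neighbourhood of $0$ in the Lie algebra, by an analytic chart tangent to the identity. Then
$$f_r(x)=rx+O(\|x\|^2).$$

\begin{prop*}
For every $v\in S$, the image $J_v$ of $\sigma_v$ is closed and contains $\HH(K_v)^+$ with finite index, and $\sigma_v$ is a homeomorphism onto $J_v$.
\end{prop*}

\begin{proof}
Put $k=K_v$ and $i=\delta(v)$. The finitely generated group $\Lambda$ has finite image in $\HH(k)/\HH(k)^+$ by~(B). So has $J_v$, in which $\Lambda$ is dense. In view of the open mapping theorem, we only need to prove that $J_v\supseteq\HH(k)^+$. By~\ref{sec_arch} we may assume that $k$ is non-Archimedean; let $\varpi$ be a uniformizer. We work in $\wt\HH(k)$, because $\HH(k)^+$ need not be open in $\HH(k)$.

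We first check that
\begin{equation}\label{eq_orbit}
\text{\emph{$IY$ is dense in $\wt\hh$ for every $Y\in\wt\hh$ outside $\ker\d\pi$.}}
\end{equation}
By~\ref{sec_dense}, $\d\pi(IY)$ is dense in $V$. Each $\gamma-1$ kills $\ker\d\pi$, so the closure of the additive group $IY$ contains $(\gamma-1)\wt\hh$. These subspaces span $\wt\hh$ by~(A).

The group $G_i$ is totally disconnected because $\sigma_v$ is injective, so it has a compact open subgroup $U$. Let $C=\sigma_v(U)$, and let $\wt C$ be the preimage of $C$ in $\wt\HH(k)$. Since $U$ is open and $\sigma_v|_U$ is a homeomorphism onto $C$, each $f_r$ maps all elements of $C$ close enough to $e$ into $C$. The same then holds for $\wt C$.

As $C$ is non-discrete, there are $u_l\in C$ and integers $m_l\to\infty$ such that $\varpi^{-m_l}u_l$ converges to some $Z\neq0$ in $\hh$. By~(A), some $\gamma\in\Gamma$ has $\gamma Z\neq Z$. Since $\pi$ is central, the commutator map $f_{\gamma-1}$ on $\HH$ lifts to a $k$-morphism $\kappa:\HH\to\wt\HH$ with $\kappa(e)=e$. For large $l$ we have $\kappa(u_l)\in\wt C$. Moreover $\varpi^{-m_l}\kappa(u_l)$ converges to $\d\kappa(Z)$, whose image under $\d\pi$ is $\gamma Z-Z\neq0$. Let $\Sigma$ be a compact open neighbourhood of $\d\kappa(Z)$ disjoint from $\ker\d\pi$. Then $\wt C$ meets $\varpi^m\Sigma$ for arbitrarily large $m$.

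Let $T\se\wt\hh$ be open and non-empty. For each $Y\in\Sigma$, \eqref{eq_orbit} gives $r\in I$ with $rY\in T$. Then $f_r(\varpi^mY')\in\varpi^mT$ for all $Y'$ near $Y$ and all large $m$. By compactness of $\Sigma$, finitely many $r$ suffice. Hence, for all $m$ beyond a bound depending on $T$,
$$\wt C\cap\varpi^m\Sigma\neq\varnothing\quad\Longrightarrow\quad\wt C\cap\varpi^mT\neq\varnothing.$$
Taking $T=\varpi\Sigma$, we see by induction that $\wt C$ meets $\varpi^m\Sigma$ for \emph{all} large $m$.

Let $B$ be the unit ball of a maximum norm on $\wt\hh$. For large $m$, the ball $\varpi^mB$ is a subgroup of $\wt\HH(k)$ in which the cosets of $\varpi^{m+1}B$ are the additive ones. Let $T$ run through the finitely many cosets of $\varpi B$ in $B$. We find that $\wt C\cap\varpi^mB$ maps onto $\varpi^mB/\varpi^{m+1}B$ for all large $m$. Being a closed subgroup, $\wt C$ contains some $\varpi^mB$.

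Thus the preimage of $J_v$ in $\wt\HH(k)$ is open. It is unbounded, by~\eqref{eq_normal} applied to its image under $\pi$. By~(B) it is all of $\wt\HH(k)$.
\end{proof}

\subsection{}\label{sec_inj}
\emph{The map $\delta:S\to\{1,\ldots,n\}$ is injective.}

Suppose that $\delta(v)=\delta(w)=i$. We claim that no $t\in\O$ has $|t|_v<1<|t|_w$. Otherwise, choose $r\in I$ acting on $V$ as such a $t$. Since $r$ kills $\hh/V$, we have $\hh=V\oplus\ker r$. At either place, write $x=(x',x'')$ accordingly and use the norm $\max(\|x'\|,\|x''\|)$. Then
$$f_r(x)=(tx',0)+O(\|x\|^2).$$
At $v$, all small balls are $f_r$-invariant. By~\ref{sec_open}, the group $G_i$, and hence $J_w$, has a basis of $f_r$-invariant neighbourhoods of $e$.

At $w$, fix $1<\rho<|t|_w$. On some fixed ball, $f_r$ preserves the cone $\|x''\|\leq\|x'\|$ and multiplies the norm of its points by at least $\rho$. So the orbit of every non-zero point of the cone leaves that ball. But $J_w$ contains $\pi(\wt\HH(K_w))$, and $\d\pi$ has image $V$, so $J_w$ contains non-zero points of the cone arbitrarily close to $e$. This contradiction proves the claim.

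Choose $s\in\O$ with $|s|_w>1$. If a sequence $t_m\in\O$ tends to $0$ at $v$, the claim shows that for each $j$ we eventually have $|s^jt_m|_w\leq1$. Hence $t_m\to0$ at $w$. By symmetry, $v$ and $w$ induce the same topology on $\O$, which is dense in both fields. So the identity of $\O$ extends to a topological isomorphism $K_v\to K_w$, and $v=w$.

\subsection{}
\emph{The field $K$ is global.} This is Margulis' argument~\cite[IX]{Margulis}.

As $\Lambda$ is infinite, so is $K$. Being finitely generated, $K$ contains a field $K_0$ of the form $\mathbf Q$ or $\mathbf F_p(s)$ with $s$ transcendental. Suppose that $K/K_0$ is not finite. Then some $t\in\O$ is transcendental over $K_0$. Each non-Archimedean completion $k_0$ of $K_0$ has infinite transcendence degree over $K_0$. We can therefore embed $K$ over $K_0$ in a finite extension of $k_0$ in such a way that $|t|>1$. At the resulting place $R$ is unbounded, and so is $\Lambda$ by the ultrametric inequality. This produces infinitely many elements of $S$, contrary to~\ref{sec_inj}.

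\subsection{}
We can now conclude. Define $\HH(K(S))$ by means of a $K$-basis of $V$, and put $H=\prod_{v\in S}\HH(K_v)$. By the product formula and~\eqref{eq_compact}, only finitely many elements of $\HH(K(S))$ map into any given compact subset of $H$.

The generators of $\Lambda$ are integral at all but finitely many places. At each non-Archimedean place outside $S$, the integral points form an open subgroup, which meets the bounded group $\Lambda$ in a subgroup of finite index. Therefore
$$\Lambda_0=\Lambda\cap\HH(K(S))$$
has finite index in $\Lambda$. It follows that $S\neq\varnothing$ and that $\Lambda$ is discrete in $H$.

By~\ref{sec_open} and~\ref{sec_inj}, the maps $\sigma_v$ identify the subproduct $\prod_{v\in S}G_{\delta(v)}$ of $G$ with $J=\prod_{v\in S}J_v$. They take the projection of $\Gamma$ to the discrete group $\Lambda$. By complete irreducibility, this subproduct is all of $G$. So $\Lambda$ is a lattice in $J$, and hence in $H$, since $J$ is closed, normal and cocompact. Thus $\Lambda_0$ is a lattice in $H$, and it must have finite index in the discrete group $\HH(K(S))$.

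Finally, replace each $G_{\delta(v)}$ by its finite index subgroup $\sigma_v^{-1}(\HH(K_v)^+)$, and $\Gamma$ by its intersection with the product of these subgroups. Together with~\eqref{eq_compact}, this gives~\ref{sec_simple}(i) and proves Theorem~\ref{sec_few}.\qed

\subsection{}\label{sec_last}
In the situation of Theorem~\ref{sec_simple}, each $G_i$ is non-compact and topologically simple. Its only closed normal cocompact subgroup is $G_i$ itself, and~(a) is clear. If $\alpha:G_i\to\RR$ were a continuous homomorphism with $\alpha(g)\neq0$, the preimage of $2\alpha(g)\ZZ$ would be a closed normal subgroup containing $g^2\neq e$ but not $g$. So~(b) holds, and Theorem~\ref{sec_few} applies. Since $G_i$ has no proper closed subgroup of finite index, Theorem~\ref{sec_simple} follows.\qed

\end{document}
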